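\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newcommand{\proof}{\noindent\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$\medskip}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\sm}{\setminus}

\title{Recognising permuted Demidenko matrices in quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The Travelling Salesman Problem (TSP) on $n$ cities is solvable in $O(n^2)$ time if its symmetric distance matrix satisfies the Demidenko conditions. These conditions depend on the numbering of the cities. \c{C}ela, Deineko and Woeginger showed that a suitable numbering, if there is one, can be found in $O(n^4)$ time. We give a deterministic algorithm which does this in $O(n^2)$ time for every symmetric matrix. The bound is best possible, even for matrices with entries $0$ and $1$. Consequently, the TSP on permuted Demidenko matrices is solvable in $O(n^2)$ time without knowing the permutation in advance.

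\medskip\noindent{\bf Keywords.}
Travelling salesman problem, permuted Demidenko matrices, Anti-Robinson matrices, single-linkage clustering, recognition algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many hard problems in combinatorial optimization ask for a best permutation of $n$ objects. The standard example is the \emph{travelling salesman problem (TSP)}: given a distance matrix $C=(c_{ij})$, find a permutation $\pi$ which minimizes
\[ \sum_{i=1}^{n-1}c_{\pi(i)\pi(i+1)}+c_{\pi(n)\pi(1)}\, . \]
Several tractable cases of the TSP are described by inequalities on quadruples of cities; see \cite{DKTW} for a classification. A prominent one is due to Demidenko \cite{Demi}. On the matrices which now bear his name the TSP can be solved in $O(n^2)$ time (see also \cite{GLS}), and the path version of the TSP is polynomially solvable as well \cite{CDWpath}.

Renumbering the cities does not change the length of an optimal tour, but it may create or destroy the Demidenko conditions. This leads to the following problem.

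\begin{center}
\fbox{\begin{minipage}{11.3cm}
\textbf{Problem:} {\sc Demidenko Recognition}\\[1ex]
\textbf{Instance:} A symmetric $n\times n$ matrix $C$.\\[1ex]
\textbf{Task:} Find a permutation $\varphi$ such that $(c_{\varphi(i)\varphi(j)})$ is a Demidenko matrix, or report that none exists.
\end{minipage}}
\end{center}

For some important subclasses the corresponding problem has fast algorithms. Permuted Supnick matrices were treated in \cite{DRW}. Permuted Kalmanson matrices \cite{CFT} and permuted Anti-Robinson matrices \cite{PF} can be recognised in $O(n^2)$ time. The full class resisted for decades, until \c{C}ela, Deineko and Woeginger \cite{CDW} gave an $O(n^4)$ algorithm. It tries every pair of indices as the first and the last one, and spends $O(n^2)$ time on each pair. We know of no faster algorithm in the literature.

In this paper we solve {\sc Demidenko Recognition} deterministically in $O(n^2)$ time, and we show that this is optimal. The algorithm does not guess the two end indices. It first computes $O(n)$ partitions of the index set into three parts, from which a tree compatible with a feasible permutation can be assembled. The two ends then correspond to a path in the tree, and all paths are examined together by dynamic programming. When there are no ties, the single-linkage tree of a normalised matrix provides the partitions. A large part of the work is needed to deal with ties.

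Some ingredients come from earlier work. The normalisation of one row and the use of differences of consecutive rows appear in \cite{CDW}. The normalisation is the Farris transform of phylogenetics; see \cite{KHP} for the connection between Kalmanson and Robinson matrices. Single-linkage trees and modules were used for Robinson matrices by Carmona, Chepoi, Naves and Pr\'ea \cite{CCNP}. As in \cite{CDW}, the algorithm of Pr\'ea and Fortin \cite{PF} serves as a subroutine.

\smallskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:defi} contains the definitions and the known results that we use. Section~\ref{sec:rel} relates Demidenko orders to hierarchical clustering, and Section~\ref{sec:scheme} derives the $O(n)$ partitions. The recognition algorithm and its analysis follow in Section~\ref{sec:algo}, and Section~\ref{sec:concl} is a summary.

\section{Definitions and notations}\label{sec:defi}

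Let $C=(c_{xy})$ be a real symmetric matrix with index set $V$, where $|V|=n\ge4$. Its diagonal plays no role. We describe permutations by linear orders $\prec$ of $V$. Arithmetic operations and comparisons take unit time.

\begin{defi}
An order of $V$ is a \emph{Demidenko order} if
\begin{equation}\label{dem}
c_{ij}+c_{kl}\le c_{ik}+c_{jl}\qquad\mbox{for all } i\prec j\prec k\prec l .
\end{equation}
It is an \emph{Anti-Robinson order} if $c_{ik}\ge\max\{c_{ij},c_{jk}\}$ for all $i\prec j\prec k$. A matrix with a Demidenko order is a \emph{permuted Demidenko matrix}.
\end{defi}

The conditions (\ref{dem}) are preserved by reversing the order, by restricting it to a subset, and by replacing $c_{xy}$ with $c_{xy}+u_x+u_y$ for any vector $u$. Put $\delta_{xy}(w)=c_{xw}-c_{yw}$. Then (\ref{dem}) reads $\delta_{jk}(i)\le\delta_{jk}(l)$. By summation it is enough to require this for consecutive $j,k$. Hence a given order can be checked in $O(n^2)$ time.

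We use three known algorithms.
\begin{itemize}
\item For a symmetric $s\times s$ matrix one can find an Anti-Robinson order, or decide that there is none, in $O(s^2)$ time \cite{PF}.
\item For a graph one can find in linear time either a chordless cycle of length at least four or a \emph{perfect elimination order}, that is, an order in which the later neighbours of each vertex form a clique \cite{TY}.
\item For a weighted complete graph on $s$ vertices, consider for each $\theta$ the connected components formed by the edges of weight at most $\theta$. The tree of all these components, the \emph{single-linkage tree}, is obtained from a minimum spanning tree in $O(s^2)$ time \cite{GR}.
\end{itemize}

\noindent{\bf Notations.}
Fix a \emph{root} $r\in V$. By a suitable choice of $u$ we \emph{normalise} $C$ so that row $r$ is constant. The value of this constant does not affect (\ref{dem}), and we choose it freely in each proof. For disjoint nonempty sets $A,B$ put
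\[ c(A,B)=\min\{c_{ab}\colon a\in A,\ b\in B\}, \]
and write $A\prec B$ if all of $A$ precedes all of $B$.

The \emph{rotation} of an order $\sigma=\langle\sigma_1,r,\sigma_2\rangle$ is the order $\langle\sigma_2,\sigma_1\rangle$ of $V\sm\{r\}$. In other words, we close $\sigma$ to a circle and open it at $r$. A family $\cB$ of disjoint nonempty subsets of $V\sm\{r\}$, called \emph{blocks}, is \emph{aligned} if no two blocks interleave in the rotation of any Demidenko order $\sigma$. The rotation then induces an order of $\cB$, and the words ``between'' and ``consecutive'', applied to blocks, refer to it. The symbol $\prec$ refers to $\sigma$ itself.

At most one block of an aligned family meets both $\sigma_1$ and $\sigma_2$. We call it \emph{wrapped}; it contains the first element of $\bigcup\cB$ in $\sigma$. The other blocks and $\{r\}$ are linearly ordered by $\prec$.

A \emph{hierarchy} on $\cB$ is a rooted tree whose leaves are the blocks and whose inner nodes have at least two children. A node is identified with the union of the blocks below it. The hierarchy is \emph{aligned} if the blocks below each node are consecutive for every Demidenko order. In that case the children of each node form an aligned family.

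\section{The relationship between Demidenko orders and hierarchical clustering}\label{sec:rel}

In this section and the next, $C$ is a normalised permuted Demidenko matrix, and $\sigma$ denotes an arbitrary Demidenko order. For each block or node we store the columnwise minimum and maximum of its rows. This costs $O(n)$ time per child. For $s$ blocks, the smallest and the largest entries between all pairs of blocks are then available in $O(sn)$ time.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $A\prec B\prec X\prec Y$, then $c(A,B)+c(X,Y)\le c(A,X)+c(B,Y)$.
\item[(ii)] If the indices $w,x,y,z$ appear in this circular order, then $\min\{c_{wx}+c_{yz},\,c_{xy}+c_{zw}\}\le c_{wy}+c_{xz}$.
\item[(iii)] If a block $J$ lies between the blocks $I$ and $K$, then $\min\{c(I,J),c(J,K)\}\le c(I,K)$.
\end{itemize}
\end{lemma}
\proof
For (i), apply (\ref{dem}) to elements which attain the two minima on the right. In (ii), whichever index comes first in $\sigma$, condition (\ref{dem}) bounds one of the two sums. For (iii), apply (ii) with $w=r$, with $y\in J$, and with $x,z$ attaining $c(I,K)$.
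\qed

Suppose that an aligned family satisfies $c(A,B)\ge\lambda$ for all distinct blocks. Its \emph{$\lambda$-graph} has the blocks as vertices and the pairs with $c(A,B)=\lambda$ as edges. Parts (iii) and (ii) of the lemma give two properties of this graph. The first is the defining property of a cocomparability ordering.
\begin{itemize}
\item[(U)] A vertex between the ends of an edge is adjacent to one of them.
\item[(X)] If $I,J,K,M$ appear in this order and $IK$, $JM$ are edges, then $IJ$, $KM$ are edges or $JK$, $IM$ are edges.
\end{itemize}
For a vertex set $Z$, let $N[Z]$ consist of $Z$ and its neighbours.

\begin{lemma}\label{graph}
Let $Q$ be a $\lambda$-graph.
\begin{itemize}
\item[(i)] For every vertex set $Z$, each component of $Q-N[Z]$ is consecutive.
\item[(ii)] Every chordless cycle of length at least four has length exactly four, and all such cycles share a vertex.
\end{itemize}
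\end{lemma}
\proof
(i) Suppose that a vertex $J$ outside a component lies between two of its vertices. Then $J$ lies between the ends of an edge $IK$ of the component. By (U) it is adjacent to $I$ or $K$. Hence $J\in N[Z]\sm Z$, and $J$ has a neighbour $M\in Z$. As $M$ is adjacent to neither $I$ nor $K$, it does not lie between them. So the edges $IK$ and $JM$ cross, and (X) makes $M$ adjacent to $I$ or $K$, a contradiction.

(ii) By (X), no two edges of a chordless cycle of length at least five can cross. Such a cycle would therefore visit its vertices in order and have an edge from the last to the first. By (U), its third vertex would be incident to a chord.

Let $y$ be the first element in $\sigma$ of the union of all blocks. We show that every chordless $4$-cycle uses the block containing $y$. Otherwise none of its vertices is wrapped, and they can be numbered so that $y\prec X_1\prec X_2\prec X_3\prec X_4$. Set row $r$ to $\lambda$. Let $X\prec X'$ be the neighbours of $X_1$ on the cycle, so that $c(X,X')>\lambda$.

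If $r\prec X$, apply Lemma~\ref{basic}(i) to $\{r\}$ and $X_1$, in the order in which they occur, followed by $X,X'$. This gives $c(X,X')\le\lambda$, which is false. Hence $X\prec r$, and so $X_2\prec r$. By symmetry $r\prec X_3$. Thus $X=X_2$, and the other neighbour $X''$ of $X_2$ follows $r$. Lemma~\ref{basic}(i) for $\{y\},X_2,\{r\},X''$ gives $c(\{y\},X_2)\le\lambda$. For $\{y\},X_1,X_2,X'$ it now gives $c(X_2,X')\le\lambda$, a contradiction.
\qed

\begin{lemma}\label{hier}
For an aligned family of $s$ blocks one can compute in $O(sn)$ time an aligned hierarchy with the following data at every inner node.
\begin{itemize}
\item[(i)] A \emph{level} $\lambda$, equal to $c(A,B)$ for some blocks $A,B$, such that the children form a connected $\lambda$-graph.
\item[(ii)] A partition of the children into a clique $\cK$, an independent set $\cI$, and a set $\cE$ with $|\cE|\le4$.
\item[(iii)] A set $\cD\subseteq\cK\cup\cE$ with $|\cD|\le6$ such that every other child has a neighbour in $\cD$.
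\end{itemize}
\end{lemma}
\proof
Start with the single-linkage tree for the weights $c(A,B)$. It is aligned by Lemma~\ref{basic}(iii). The children of a node which appears at threshold $\lambda$ form a connected $\lambda$-graph $Q$. We refine each such node as follows.

If $Q$ has a chordless cycle of length at least four, let $E$ be the vertex set of one such cycle. Otherwise let $E=\emptyset$. By Lemma~\ref{graph}(ii) we have $|E|\le4$, and $Q-E$ has a perfect elimination order $z_1,\ldots,z_p$. Put $Q_0=Q$ and $Q_i=Q-N[\{z_1,\ldots,z_i\}]$. The components of all the $Q_i$ are pairwise nested or disjoint, and they are consecutive by Lemma~\ref{graph}(i). Those with at least two vertices become nodes of level $\lambda$. They are found in time quadratic in the number of vertices of $Q$, by inserting the vertices in reverse order of deletion and merging components.

Consider such a node $X$. If it is a component of $Q_p$, then its children lie in $E$, and we put them into $\cE$. Otherwise it is a component of some $Q_{i-1}$ and loses vertices in step $i$. Its children are the lost vertices and the components of $Q_i$ inside $X$. These components form $\cI$, and the lost vertices in $E$ form $\cE$. The other lost vertices are among $z_i$ and its later neighbours, so they form a clique $\cK$. This proves (i) and (ii).

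For (iii), we take $\cD=\cE$ if $\cK=\emptyset$. Otherwise we add to $\cE$ an inclusion-minimal nonempty subset of $\cK$ which contains a neighbour of every member of $\cI$ that has a neighbour in $\cK$. By connectivity, every other child has a neighbour in $\cD$. Suppose that the subset has three members $K_1,K_2,K_3$. By minimality each $K_a$ has a neighbour $I_a\in\cI$ which is not adjacent to the other two. Say $I_2$ lies between $I_1$ and $I_3$. Then it lies between the ends of an edge of the path $I_1K_1K_3I_3$, but it is adjacent to no vertex of this path. This contradicts (U).
\qed

The independent sets in Lemma~\ref{hier} may be large. A second application of the lemma makes them small.

\begin{lemma}\label{second}
Take an inner node in Lemma~\ref{hier}, and apply Lemma~\ref{hier} to its children outside $\cD$. Then $|\cI|=O(1)$ at every inner node of the new hierarchy.
\end{lemma}
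\proof
Let $\lambda$ be the level of the original node. Consider a new node of level $\mu\ge\lambda$, with sets $\cI$ and $\cD'$ as in (ii) and (iii). Every $X\in\cI$ satisfies $c(D,X)=\lambda$ and $c(D',X)=\mu$ for some $D\in\cD$ and $D'\in\cD'$. It suffices to bound the family ${\cal X}\subseteq\cI$ which belongs to one fixed pair $D,D'$.

Restrict the rotation to $D$, $D'$ and the members of ${\cal X}$, and divide it into maximal runs of elements from the same set. The set $D$ is a single run. It interrupts at most one of the other sets, and these do not interleave with each other. Passing to $\sigma$ cuts at most one more run and adds the run $\{r\}$. Thus $D,D',\{r\}$ together consist of at most five runs, and all but at most two members of ${\cal X}$ are single runs.

Classify each of these single runs $X$ by three data: the gap in which it lies relative to the runs of $D,D',\{r\}$, a run $Y$ of $D$ with $c(Y,X)=\lambda$, and a run $Y'$ of $D'$ with $c(Y',X)=\mu$. There are $O(1)$ classes. Suppose that $X$ and $X'$ are in the same class, and set row $r$ to $\lambda$. Two of the runs $Y,Y',\{r\}$ lie on the same side of $X\cup X'$. Up to reversal and renaming, call them $A,B$ with $A\prec B\prec X\prec X'$. Since $X$ and $X'$ are not adjacent,
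\[ c(A,B)+c(X,X')>\lambda+\mu\ge c(A,X)+c(B,X') . \]
This contradicts Lemma~\ref{basic}(i).
\qed

Next we consider cliques. An aligned family is \emph{flat} at level $\mu$ if $c_{xy}=\mu$ whenever $x$ and $y$ lie in different blocks.

\begin{lemma}\label{clique}
From a clique of $s$ blocks in a $\mu$-graph one can remove at most $14$ blocks, in $O(sn)$ time, so that the remaining family is flat at level $\mu$.
\end{lemma}
\proof
Set row $r$ to $\mu$. List $\{r\}$ and the non-wrapped blocks as $X_1\prec\cdots\prec X_t$. Call a block $X_a$ \emph{regular} if $3\le a\le t-2$ and neither $X_{a-1}$ nor $X_{a+1}$ is $\{r\}$. At most seven blocks of the clique are not regular.

Let $x$ lie in a regular block $X_a$, and put $v_i=c(\{x\},X_i)\ge\mu$ for $i\ne a$. Lemma~\ref{basic}(i), applied to $X_i,X_{a-1},\{x\},X_l$ and to $X_i,\{x\},X_{a+1},X_l$, gives
\[ v_l\le v_i\quad(i\le a-2,\ l\ge a+1),\qquad v_i\le v_l\quad(i\le a-1,\ l\ge a+2). \]
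The set $\{r\}$ has an index $i\le a-2$ or $l\ge a+2$, and its value is $\mu$. It follows that all the $v_i$ equal $\mu$. We may therefore replace $X_a$ by $\{x\}$ and repeat the argument for an element $y$ of another regular block. This gives $c_{xy}=\mu$.

Join two blocks if some entry between them exceeds $\mu$. We have shown that this graph has a vertex cover of size at most seven. Remove the vertices of a maximal matching.
\qed

\begin{lemma}\label{flat}
Let a family of $s$ blocks be flat at level $\mu$, with union $U$. Suppose that $V\sm U$ is a union of $O(1)$ intervals in every Demidenko order. In $O(sn)$ time one can compute an aligned hierarchy on the family and mark, at each node, all but $O(1)$ children as \emph{twins}, so that all elements of the twins of one node have the same entries in the columns $V\sm U$.
\end{lemma}
\proof
Start with a single inner node, and choose a representative element in each block. A node created later takes the representative of one of its children. Set row $r$ to $\mu$. We process the columns $w\notin U\cup\{r\}$ one at a time.

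Consider a current node, and let $W$ consist of $r$ and the representatives of its children. All entries within $W$ equal $\mu$. If $w,x,y,z$ appear in this circular order and $x,y,z\in W$, then Lemma~\ref{basic}(ii) gives $\min\{c_{wx},c_{wz}\}\le c_{wy}$. Hence for every $\theta$ the set $\{x\in W\colon c_{wx}>\theta\}$ is a circular interval of $W$, and so is its complement. Recall that $c_{wr}=\mu$. Thus the children whose representatives satisfy $c_{wx}\ge\theta$ are consecutive if $\theta>\mu$, and those with $c_{wx}\le\theta$ are consecutive if $\theta<\mu$.

Make each of these sets a node, unless it consists of fewer than two children or of all children. Do this at every current node. Afterwards, at each node, the representatives of all but at most two children have the same entry in column $w$. Later refinements preserve this property. Finding the sets by repeated scanning costs $O(s)$ time per column and $O(s)$ time per new node, so $O(sn)$ in total.

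Now consider a final node with at least five children, and let $\beta(w)$ be the common entry in column $w$. Mark a child as a twin if $c_{xw}=\beta(w)$ for all its elements $x$ and all $w\notin U\cup\{r\}$. This takes $O(n)$ time per child.

To count the unmarked children, disregard the wrapped child and the first four and last four of the others in $\sigma$. Let $x$ be an element of a remaining child. Suppose that at least three representatives of other children lie between $w$ and $x$ in $\sigma$, say with $w\prec x$. Then there are representatives $a,b,b'$ of other children with $w\prec a\prec x\prec b\prec b'$ and $c_{wa}=c_{wb}=c_{wb'}=\beta(w)$. Condition (\ref{dem}) for $w,a,x,b$ and for $w,x,b,b'$ gives $c_{wx}=\beta(w)$.

So every remaining unmarked child has an element which is separated from one of the intervals of $V\sm U$ by at most two representatives of other children. There are $O(1)$ such intervals, and they contain no representatives. Hence $O(1)$ children are unmarked.
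\qed

Call a child $X$ of a node in Lemma~\ref{flat} \emph{good} if the submatrix $C[X]$ has an Anti-Robinson order and its off-diagonal entries are at most $\mu$. The last lemma of this section allows us to discard almost all twins.

\begin{lemma}\label{twins}
Consider a node in Lemma~\ref{flat}.
\begin{itemize}
\item[(i)] All but at most four of its children are good.
\item[(ii)] Let $G$ be a union of at least three good twins, and let $x_1,x_2,x_3$ lie in three different ones. Suppose that $G\subseteq W\subseteq V$ and that we have a Demidenko order of $(W\sm G)\cup\{x_1,x_2,x_3\}$, with $x_1\prec x_2\prec x_3$. Delete $x_1$ and $x_3$, and replace $x_2$ by the concatenation of Anti-Robinson orders of the twins in $G$. The result is a Demidenko order of $W$.
\end{itemize}
\end{lemma}
\proof
(i) Let $X$ be a non-wrapped child, other than the first and the last two of these in $\sigma$. Choose $a\prec X\prec b\prec b'$ in three other children. For $x\prec y\prec z$ in $X$, the quadruples $a,x,y,z$ and $x,y,z,b$ give $c_{yz}\le c_{xz}$ and $c_{xy}\le c_{xz}$. For $x\prec y$ in $X$, the quadruple $x,y,b,b'$ gives $c_{xy}\le\mu$.

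(ii) Every column outside $G$ is constant on $G$. The concatenation is an Anti-Robinson order of $G$, and all entries within $G$ are at most $\mu$. Consider $i\prec j\prec k\prec l$ in the new order. If at most one of them is in $G$, then (\ref{dem}) is inherited from the given order. If $j,k\in G$, then $c_{ij}\le c_{ik}$ and $c_{kl}\le c_{jl}$. If exactly $i$ and $j$ are in $G$, then
\[ c_{ij}+c_{kl}\le c_{x_1x_2}+c_{kl}\le c_{x_1k}+c_{x_2l}=c_{ik}+c_{jl}. \]
The remaining case, in which exactly $k$ and $l$ are in $G$, is symmetric.
\qed

\section{A description of linear size for the candidate orders}\label{sec:scheme}

\begin{defi}
A \emph{rule} is an unordered pair $\{A,B\}$ of disjoint nonempty subsets of $V\sm\{r\}$. A \emph{scheme} is a set of rules. Its \emph{width} is the largest number of rules with the same union $A\cup B$. A scheme \emph{covers} an order of a family of blocks if there is a binary tree, with the blocks as leaves in this order, in which the two children of each inner node form a rule.
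\end{defi}

\begin{proposition}\label{scheme}
In $O(n^2)$ time one can compute a set $V'\subseteq V$ containing $r$, and a scheme on $V'\sm\{r\}$ with $O(n)$ rules and width $O(1)$, such that the following hold.
\begin{itemize}
\item[(i)] For every Demidenko order of $V$, the scheme covers the rotation of its restriction to $V'$.
\item[(ii)] Every Demidenko order of $V'$ can be converted into a Demidenko order of $V$ in $O(n^2)$ time.
\end{itemize}
\end{proposition}
\proof
\emph{The hierarchies.} We work in three rounds.
\begin{enumerate}
\item Apply Lemma~\ref{hier} to the singletons of $V\sm\{r\}$.
\item At each inner node of the first round, set aside $\cD$ and apply Lemma~\ref{hier} to the other children.
\item At each inner node of the second round, set aside $\cI$, $\cE$ and the blocks removed from $\cK$ by Lemma~\ref{clique}. Apply Lemma~\ref{flat} to the other children.
\end{enumerate}
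By Lemma~\ref{second}, only $O(1)$ children are set aside at any node. The hypothesis of Lemma~\ref{flat} holds for the following reason. Nodes of the first round are intervals of the rotation. A node or leaf of the second round is an interval with at most six intervals removed. The set $U$ is such a node with $O(1)$ of its children removed.

In each round the families have $O(n)$ blocks altogether, so the three rounds take $O(n^2)$ time. By construction, two inner nodes of the third round are disjoint, or one lies within a single child of the other.

\smallskip
\emph{The set $V'$.} At each node of the third round, test all twins except one of largest size for being good, using \cite{PF}. A tested twin $X$ has a sibling $X'$ with $|X'|\ge|X|$, and we charge the cost $O(|X|^2)$ to the pairs in $X\times X'$. A pair is charged at only one node, so the tests cost $O(n^2)$ in total.

Whenever at least three twins of a node pass the test, let $G$ be their union. These sets $G$ are nested or disjoint. From each maximal one keep three elements, taken from three different twins, and delete the rest. The surviving indices form $V'$. Repeated application of Lemma~\ref{twins}(ii) proves (ii).

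Intersect all blocks and nodes with $V'$, and discard the empty ones. A node of the third round which lies inside a reduced twin keeps at most one element. Every other node of that round keeps $O(1)$ children, by Lemmas~\ref{flat} and~\ref{twins}(i).

\smallskip
\emph{The rules.} Call a scheme \emph{complete} for an aligned family if it covers the order induced on that family by each Demidenko order of $V$. The empty scheme is complete for a single block. We use three operations.
\begin{itemize}
\item[(a)] For $O(1)$ blocks, take all pairs of disjoint nonempty unions of blocks. This scheme is complete.
\item[(b)] Given an aligned hierarchy and a complete scheme for the children of each node, take the union of these schemes. It is complete for the leaves. The union of a rule determines its node, so the width does not grow.
\item[(c)] Given a complete scheme for $\cB$ and a block $D$ such that $\cB\cup\{D\}$ is aligned, add the rules $\{B,D\}$ for $B\in\cB$. For each old rule $\{A,B\}$ also add $\{A\cup D,B\}$ and $\{A,B\cup D\}$. The result is complete for $\cB\cup\{D\}$: in a covering tree for $\cB$, attach $D$ to a leaf which is next to it in the order. The number of rules grows from $m$ to at most $3m+|\cB|$, and the width from $w$ to at most $\max\{1,2w\}$.
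\end{itemize}
Apply (a) at the nodes of the third round, and join the results by (b). At each node of the second round, add the $O(1)$ blocks which were set aside by (c). If all children were set aside, start from one of them. Join the results by (b), treat the nodes of the first round in the same way, and apply (b) once more.

At every stage a family of $s$ blocks has $O(s)$ rules and width $O(1)$. This proves (i) and the bounds. Each set is stored as a bit vector, at a cost of $O(n)$ per rule.
\qed

By construction, each of the two sets in a rule is a singleton or the union of another rule. Equal sets can be identified by radix sort in $O(n^2)$ time.

\section{A quadratic recognition algorithm}\label{sec:algo}

We now search among the orders covered by the scheme. Until we state the algorithm, we write $V$ for $V'$. Each rule $\{A,B\}$ defines a \emph{triple} $\{A,B,V\sm(A\cup B)\}$, whose three members are called \emph{parts}. An \emph{ordered triple} lists them in any of the six orders.

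Let $\sigma$ be a Demidenko order whose rotation is covered. Attach $r$ to the root of a covering tree. This gives an unrooted tree $T$ with leaf set $V$. Every node of $T$ that is not a leaf splits $V$ into a triple of circular intervals of $\sigma$. The same tree serves for the reverse of $\sigma$. A part in $T$ is \emph{interior} if it contains neither the first element $p$ nor the last element $q$ of $\sigma$. It is then an interval of $\sigma$.

\subsection*{Orders of interior parts}

A set $S\subseteq W$ is a \emph{lower set} of a function $f$ on $W$ if $f(s)\le f(t)$ for all $s\in S$ and $t\in W\sm S$.

Let $Y\subset V$ and $O=V\sm Y$. A \emph{cut} is a nonempty proper subset $L$ of $O$; we write $R=O\sm L$. An order $\pi$ of $Y$ \emph{fits} $L$ if, for all consecutive $j\prec k$ in $\pi$, the set $L\cup\{x\in Y\colon x\prec j\}$ is a lower set of $\delta_{jk}$ on $V\sm\{j,k\}$. By summation, $\delta_{jk}(i)\le\delta_{jk}(l)$ then holds for arbitrary $j\prec k$ in $Y$, provided that $i\in L$ or $i\prec j$, and that $l\in R$ or $k\prec l$. If $Y$ is interior, the restriction of $\sigma$ to $Y$ fits the set of elements preceding $Y$.

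Two elements $x,y\in Y$ are \emph{equivalent} (for $Y$) if $\delta_{xy}$ is constant on $O$. Two elements $w,w'\in O$ are \emph{duplicates} if $\delta_{xy}(w)=\delta_{xy}(w')$ for all $x,y\in Y$. For a partition $Y=A\cup B$ into nonempty sets, define on $O$ the function
\[ F_{AB}=\sum_{x\in A}\sum_{y\in B}\delta_{xy}. \]

\begin{lemma}\label{cuts}
Let $\pi$ fit $L$. Let $f=\delta_{ee'}$, where $e$ and $e'$ are the first and the last element of $\pi$, or let $f=F_{AB}$, where $A\prec B$ in $\pi$.
\begin{itemize}
\item[(i)] $L$ is a lower set of $f$ on $O$. If $w\in L$, $w'\in R$ and $f(w)=f(w')$, then $w$ and $w'$ are duplicates.
\item[(ii)] Every lower set of $f$ of size $|L|$ arises from $L$ by exchanging duplicates, and $\pi$ fits it.
\item[(iii)] The equivalence classes are intervals of $\pi$.
\end{itemize}
\end{lemma}
\proof
The function $f$ is a linear combination of the functions $\delta_{jk}$ with $j,k$ consecutive, and all coefficients are positive. The set $L$ is a lower set of each of them. This gives (i).

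Two lower sets of equal size differ by exchanging elements of equal value. Exchanging duplicates does not affect the definition of fitting. This gives (ii).

For (iii), let $x\prec y\prec z$ with $x,z$ equivalent. The sum $\delta_{xy}+\delta_{yz}$ is constant on $O$, and $L$ is a lower set of both summands. Hence $\delta_{xy}(w)=\delta_{xy}(w')$ for all $w\in L$ and $w'\in R$, and $\delta_{xy}$ is constant on $O$.
\qed

The next lemma shows that few ends are possible, and that only their classes matter.

\begin{lemma}\label{ends}
\begin{itemize}
\item[(i)] Fix a partition $Y=A\cup B$ into nonempty sets. Consider all orders of $Y$ with $A\prec B$ which fit some cut. Their first elements lie in at most two equivalence classes, and so do their last elements.
\item[(ii)] Let $j$ and $j'$ be equivalent, and let each be the last element of an order of $Y$ which fits some cut. Let $Y\subseteq S\subseteq V\sm\{k\}$. Then $S\sm\{j\}$ is a lower set of $\delta_{jk}$ on $V\sm\{j,k\}$ if and only if $S\sm\{j'\}$ is a lower set of $\delta_{j'k}$ on $V\sm\{j',k\}$. The mirror statement holds for first elements.
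\end{itemize}
\end{lemma}
\proof
(i) Let $b$ minimize and $b'$ maximize $F_{AB}$ on $O$. Consider such an order $\pi$, fitting $L$. By Lemma~\ref{cuts}(i), $b$ belongs to $L$ or has a duplicate there, and $b'$ belongs to $R$ or has a duplicate there. Hence $c_{xb}-c_{xb'}$ is nondecreasing along $\pi$. The set $Z$ of its minimizers is an initial segment of $\pi$, and it does not depend on $\pi$.

For $x\prec y$ in $Z$ we have $\delta_{xy}(b)=\delta_{xy}(b')$. So $\delta_{xy}$ is at most this value on $L$ and at least this value on $R$. Thus every coordinate of the vector $v(x)=(c_{xw}-c_{xb})_{w\in O}$ is monotone along $Z$, and the $\ell_1$-distances of these vectors add up along $Z$. Either all the vectors are equal, or the vectors at the two ends of $Z$ form the unique pair at maximum distance. This pair does not depend on $\pi$, and equal vectors belong to equivalent elements. The argument for last elements is symmetric.

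(ii) Assume $j\ne j'$, and let $Z$ be their class. By Lemma~\ref{cuts}(iii) it is a final segment of both orders. Adding $u_x+u_y$ to the entries changes each function $\delta$ by a constant, so we may assume that all rows of $Z$ agree on $O$.

Let $w\in Y\sm Z$. In the first order $w\prec j'\prec j$, and comparison with an element of $R$ gives $\delta_{j'j}(w)\le0$. The second order gives the opposite inequality. Hence $\delta_{jk}$ and $\delta_{j'k}$ agree outside $Z\cup\{k\}$.

For $x\prec y\prec z$ in $Z$, comparison with elements of $R$ and of $L$ gives $\delta_{yz}(x)\le0\le\delta_{xy}(z)$. So both orders are Anti-Robinson orders on $Z$. Therefore row $j$ and row $j'$ both attain the largest off-diagonal entry of $C[Z]$. Since row $k$ is constant on $Z$, the maximum of $\delta_{jk}$ on $Z\sm\{j\}$ equals that of $\delta_{j'k}$ on $Z\sm\{j'\}$. The claim follows.
\qed

\subsection*{Lists of cuts}

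By Lemma~\ref{cuts}, all cuts for an ordered triple $(A,B,O)$ could be examined by sorting $O$ according to $F_{AB}$. This would cost a logarithmic factor. We avoid it by sorting only as far as necessary.

\begin{lemma}\label{merge}
Given a function $f$ on $O$ and $t\ge1$ lists of the elements of $O$, one can compute in $O(t|O|)$ time a list with the following property. Its first $m$ entries form a lower set of $f$ whenever the first $m$ entries of one of the given lists do.
\end{lemma}
\proof
For one list, find the positions $m$ which define lower sets, using prefix maxima and suffix minima. The prefix maxima at these positions form a sorted set $\Theta$ of thresholds. Give $w$ the key
\[ |\{\theta\in\Theta\colon\theta<f(w)\}|+|\{\theta\in\Theta\colon\theta\le f(w)\}| . \]
The value $f(w)$ lies between the thresholds of the nearest such positions before and after $w$. So all keys are found in linear time.

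Add the keys over all lists and sort by bucket sort. The total key is a nondecreasing function of $f(w)$. For each threshold $\theta$ it strictly separates the elements with $f<\theta$, with $f=\theta$ and with $f>\theta$. If $\theta$ comes from position $m$, then $|\{f<\theta\}|\le m\le|\{f\le\theta\}|$. Hence the first $m$ entries of the new list form a lower set.
\qed

For each ordered triple $(A,B,O)$ we define a list $\Lambda(A,B,O)$ of $O$, by increasing $|O|$. Put $Y=A\cup B$. For every ordered triple $(Y,O_2,O_1)$, take the list $\Lambda(Y,O_2,O_1)$ followed by $O_2$ in any order, and take also the reverse of this list. Merge all these lists by Lemma~\ref{merge} with $f=F_{AB}$. If there is no such triple, choose any list.

\begin{lemma}\label{lists}
Let $\{A,B,O\}$ be a triple of $T$ such that $Y=A\cup B$ is interior and $A\prec B$. Let $L$ be the set of elements preceding $Y$ in $\sigma$. Then the first $|L|$ entries of $\Lambda(A,B,O)$ form a lower set of $F_{AB}$.
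\end{lemma}
\proof
We use induction on $|O|$, for $\sigma$ and its reverse together. It suffices to find one of the merged lists with this property. Since $p,q\in O$, the tree $T$ contains a triple $\{Y,O_1,O_2\}$. Name its parts so that $p\in O_1$. If $q\in O_2$, then $L=O_1$, and the list $\Lambda(Y,O_2,O_1)$ followed by $O_2$ has the property.

Now let $q\in O_1$. Then $Y\cup O_2$ is interior. Suppose first that $Y\prec O_2$, and let $L'$ consist of the first $|L|$ entries of $\Lambda(Y,O_2,O_1)$. By induction $L'$ is a lower set of $F_{YO_2}$. By Lemma~\ref{cuts}(ii) it arises from $L$ by exchanging duplicates for $Y\cup O_2$, and these are also duplicates for $Y$. So $L'$ is a lower set of $F_{AB}$ on $O$.

If $O_2\prec Y$, the same argument for the reverse of $\sigma$ shows that the first $|O|-|L|$ entries of that list form a lower set of $F_{BA}=-F_{AB}$. Then the reversed list has the property.
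\qed

\subsection*{The dynamic program}

A \emph{state} of a set $Y$ consists of two elements $e,e'\in Y$ and a nonempty set $M$ of integers. For each $m\in M$ it has a \emph{witness}. This is an order of $Y$ which fits some cut of size $m$, and whose first and last elements are equivalent to $e$ and $e'$, respectively. For at least one witness the ends are $e$ and $e'$ themselves. A singleton $\{x\}$ gets the state $(x,x,\{1,\ldots,|V|-2\})$.

We process the ordered triples $(A,B,O)$ by increasing size of $Y=A\cup B$. Let $L_m$ consist of the first $m$ entries of $\Lambda(A,B,O)$. For each state $(e,j,M_A)$ of $A$ and each state $(k,e',M_B)$ of $B$, \emph{accept} the integers $m$ with $0<m<|O|$, $m\in M_A$ and $m+|A|\in M_B$ for which
\begin{equation}\label{tests}
\begin{array}{l}
L_m\mbox{ is a lower set of }\delta_{ej}\mbox{ on }V\sm A,\\
L_m\cup A\mbox{ is a lower set of }\delta_{ke'}\mbox{ on }V\sm B,\\
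(L_m\cup A)\sm\{j\}\mbox{ is a lower set of }\delta_{jk}\mbox{ on }V\sm\{j,k\}.
\end{array}
\end{equation}

For an accepted $m$, concatenate the witness of $A$ for $m$ and the witness of $B$ for $m+|A|$. The result fits $L_m$. Indeed, replacing $e,j$ by equivalent elements changes $\delta_{ej}$ only by a constant on $V\sm A$. So the first witness fits $L_m$ by Lemma~\ref{cuts}(ii), and likewise the second fits $L_m\cup A$. The condition at the junction follows from the third test, by applying Lemma~\ref{ends}(ii) to each side.

Group all orders obtained from this ordered triple by the classes, for $Y$, of their two ends. By Lemma~\ref{ends}(i) there are at most four groups. Each group becomes a state of $Y$: keep one witness for each $m$, and label the state with the ends of one kept witness. A witness is stored by its two ends and two pointers.

\begin{lemma}\label{complete}
Let $Y$ be an interior part of $T$, preceded by $m$ elements in $\sigma$. Then $Y$ has a state $(e,e',M)$ with $m\in M$ such that $e,e'$ are equivalent to the ends of $Y$ in $\sigma$.
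\end{lemma}
\proof
This is clear for singletons. Otherwise $T$ has a triple $\{A,B,O\}$ with $Y=A\cup B$ and $A\prec B$, and by induction $A$ and $B$ have such states. By Lemmas~\ref{lists} and~\ref{cuts}(ii), the restriction of $\sigma$ to $Y$ fits $L_m$. Hence (\ref{tests}) holds for the true ends of $A$ and $B$ in $\sigma$. By equivalence and Lemma~\ref{ends}(ii) it also holds for the labels of the two states. So $m$ is accepted. Elements equivalent for $A$ or for $B$ are equivalent for $Y$, and the claim follows.
\qed

It remains to choose the ends of the whole order. Define a digraph $H$ as follows. Its vertices are the tuples $(A,Y,B,s)$ in which $(A,Y,B)$ is an ordered triple and $s=(e,j,M)$ is a state of $Y$, such that $|A|\in M$ and $A$ is a lower set of $\delta_{ej}$ on $V\sm Y$. There is an arc from this vertex to a vertex $(A\cup Y,Y',B',s')$ with $s'=(k,e',M')$ if $(A\cup Y)\sm\{j\}$ is a lower set of $\delta_{jk}$ on $V\sm\{j,k\}$. A \emph{full path} leads from a vertex with $|A|=1$ to a vertex with $|B|=1$.

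\begin{lemma}\label{path}
Every full path yields a Demidenko order of $V$. If the scheme covers the rotation of some Demidenko order, then a full path exists.
\end{lemma}
\proof
Given a full path, write down the initial singleton $A$, then the witness for the size $|A|$ at each of its vertices, and then the final singleton $B$. Each witness fits the set of its predecessors by Lemma~\ref{cuts}(ii). The conditions at the junctions between witnesses follow from the arcs and Lemma~\ref{ends}(ii). For the first and the last pair of the order there is no condition. So the order is a Demidenko order.

Conversely, follow the path from $p$ to $q$ in $T$. Each of its nodes other than $p,q$ splits $\sigma$ into an initial segment $A$, an interior part $Y$ and a final segment $B$. Choose the state of $Y$ given by Lemma~\ref{complete}. By Lemmas~\ref{cuts}(i) and~\ref{ends}(ii), these tuples form a full path.
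\qed

Algorithm~\ref{algo} collects the steps.

\begin{algorithm}[ht]
\caption{Recognition of permuted Demidenko matrices}\label{algo}
\begin{algorithmic}[1]
\State Choose a root $r$ and normalise $C$.
\State Compute $V'$ and the scheme as in Proposition~\ref{scheme}.
\State Compute the lists $\Lambda(A,B,O)$ by increasing $|O|$.
\State Compute the states by increasing $|A\cup B|$.
\State Build $H$ and search for a full path. If there is none, reject.
\State Convert the resulting order of $V'$ into an order of $V$.
\State Return this order if it satisfies (\ref{dem}), and reject otherwise.
\end{algorithmic}
\end{algorithm}

If $C$ is a permuted Demidenko matrix, then Proposition~\ref{scheme} and Lemma~\ref{path} show that the algorithm returns a Demidenko order. Because of the last line, it never returns any other order.

\medskip\noindent{\bf The complexity of the algorithm.}
Assume first that $C$ is a permuted Demidenko matrix. Lines 1, 2, 6 and 7 take $O(n^2)$ time. The sum of the rows of each part is computed in $O(n)$ time, from a rule or by complementation. Every function $F_{AB}$ is then available in $O(n)$ time.

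For a set $X$ with $r\notin X$, let $d(X)$ be the number of rules which have $X$ as one of their two sets. Then $\sum_X d(X)=O(n)$. Since the width is bounded, $V\sm X$ is a part of $O(1)$ triples.

In line 3, an ordered triple $(A,B,O)$ merges $O(1)$ lists if $r\in A\cup B$, and $O(d(A\cup B))$ lists otherwise. This gives $O(n)$ lists in total, and hence $O(n^2)$ time.

Each ordered triple produces at most four states. So a part $X$ with $r\notin X$ has $O(1)$ states, and a part $V\sm X$ containing $r$ has $O(1+d(X))$ states. It follows that the number of states of the three parts, summed over all triples, is $O(n)$. In line 4 at least one of $A,B$ avoids $r$. Therefore $O(n)$ pairs of states are examined altogether. For one pair, prefix maxima and suffix minima along the list decide (\ref{tests}) for all $m$ in $O(n)$ time. Finding the right group also takes $O(n)$ time.

The same count shows that $H$ has $O(n)$ candidate vertices. A candidate arc joins a vertex $(A,Y,B,s)$ to a vertex whose first part is $A\cup Y$. Group these arcs by the set $A\cup Y$. If this set avoids $r$, then the group has $O(1)$ possible tails. Otherwise $B$ avoids $r$, and the group has $O(1)$ possible heads. A vertex is a tail in one group and a head in one group, so there are $O(n)$ candidate arcs. Each vertex and each arc is tested in $O(n)$ time.

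Thus the algorithm stops within $\gamma n^2$ steps on every permuted Demidenko matrix, for an absolute constant $\gamma$. On an arbitrary input we reject as soon as this bound is exceeded or a step cannot be carried out.

\begin{theorem}\label{main}
Algorithm~\ref{algo} solves {\sc Demidenko Recognition} deterministically in $O(n^2)$ time. Every deterministic algorithm for this problem reads $\Omega(n^2)$ entries in the worst case, even on matrices with entries $0$ and $1$.
\end{theorem}
\proof
Only the lower bound remains. Consider a matrix with entries $1$ at some disjoint pairs $\{x_a,y_a\}$ and entries $0$ elsewhere. If $x_a\prec y_a\prec k\prec l$, then (\ref{dem}) fails. So in a Demidenko order the later member of each pair occupies one of the last two positions. With three pairs there is therefore no such order.

With two pairs, every order $\langle x_1,x_2,\ldots,y_1,y_2\rangle$ is a Demidenko order, because the left side of (\ref{dem}) is always zero. On this input an algorithm must read an entry for each of the $\binom{n-4}{2}$ pairs of other indices, since any unread pair could be a third pair.
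\qed

Together with Demidenko's algorithm \cite{Demi,GLS} this gives the following.

\begin{corollary}
The TSP on permuted Demidenko matrices can be solved in $O(n^2)$ time, also when the permutation is not given.
\end{corollary}

\section{Summary}\label{sec:concl}

Permuted Demidenko matrices can be recognised in $O(n^2)$ time. This improves the $O(n^4)$ bound of \cite{CDW} and is optimal up to a constant factor. The whole class is thus recognised within the same time bound as its Kalmanson and Anti-Robinson subclasses, and finding the permutation is asymptotically no more expensive than solving the TSP afterwards.

The algorithm rests on two facts. After the removal of redundant twins, the Demidenko orders are covered by a linear number of rules. Moreover, each rule admits only a constant number of essentially different ends. The constants in our treatment of ties are large, and we have not tried to reduce them.

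\end{document}
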